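\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Algebras over higher monoidal monads]{Algebras over higher monoidal monads:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Aguiar, Haim and L\'opez Franco states that the algebras over a $(p,q)$-monoidal monad form a $(p+q)$-monoidal category, given suitable reflexive coequalizers. We give a short, self-contained proof. Each word in the tensor products has a comparison map, from its value on objects to its value on algebras. One calculation lifts every structure map along these comparisons, and one cancellation yields every axiom. The monoidal and duoidal cases are covered by the same argument.
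\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A monad can pass a tensor product on to its algebras in two ways. If the monad is comonoidal, the product of two algebras is itself an algebra, as shown by Moerdijk \cite{M} and McCrudden \cite{McC}. If it is monoidal, the product must be replaced by a coequalizer which classifies bilinear maps. This construction goes back to Linton \cite{Li} and Kock \cite{K}, and the resulting monoidal category was studied by Guitart \cite{Gu} and Seal \cite{S}. Aguiar, Haim and L\'opez Franco combined the two constructions on an $n$-monoidal category, in the sense of Aguiar and Mahajan \cite{AM}. Their main result \cite[Theorem 8.1]{AHL} concerns a monad that is monoidal for the first $p$ products and comonoidal for the others. If reflexive coequalizers exist and are preserved by the monad and by the first $p$ products, then the category of algebras is again $n$-monoidal.

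We know of two proofs. The original one treats a monoidal monad by means of representable multicategories. It then establishes three theorems on duoidal categories, one of which needs a separate theory of double multilinear maps, and ends by outlining four cases for triples of products. The second is due to B\"ohm \cite{Bo}, and applies more generally in symmetric strict monoidal $2$-categories. She describes both the monad and the desired structure as iterated pseudomonoids in double categories, and constructs a symmetric strict monoidal double functor that carries one to the other.

The proof given here is elementary, and it treats all values of $n$ and $p$ at once. We regard any word in the first $p$ products as a single functor, with its own notion of linear map. Universal linear maps compose because linear maps send reflexive coequalizers to equalizers (Proposition \ref{p:compose}). Every structure map then lifts to algebras by the same short calculation (Proposition \ref{p:lift}). Finally, in the source of every axiom of an $n$-monoidal category, the products of lower index stand outside those of higher index. The comparison map of such a word is a universal linear map, so it can be cancelled, and the axiom passes to algebras (Theorem \ref{t:main}). No individual axiom is verified, and no multicategories, double categories or coherence theorems are used. The hypotheses are those of \cite{AHL}; in particular, nothing is assumed about colimits and the last $n-p$ products.

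Several ingredients are known, although we prove them here. Linear maps for a general functor, and their classifying objects, were studied by Jakl, Marsden and Shah \cite{JMS}. Lemma \ref{l:linton}, Lemma \ref{l:lin}(ii) and Proposition \ref{p:compose} are the analogues for words of \cite[Lemmas 3.5 and 3.6, Propositions 3.13 and 6.5]{AHL}, and universal maps are cancelled in that paper to check particular axioms. The hexagon \eqref{eq:hexagon} is the condition on squares in the double category of monads \cite{FGK} used by B\"ohm, and Proposition \ref{p:lift} corresponds to the action of her double functor on squares. Our contribution is the short argument for composition, together with the uniform cancellation that replaces both the case analysis of \cite{AHL} and the double-categorical theory of \cite{Bo}.

Section \ref{s:prelim} states the definitions in terms of words. The proof occupies Sections \ref{s:linear} and \ref{s:algebras}. Section \ref{s:complements} records two by-products. References to \cite{AHL} follow the numbering of the arXiv version.

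\section{Preliminaries}\label{s:prelim}

We fix notation and recall the definitions from \cite[Chapters 6 and 7]{AM} and \cite[Section 8]{AHL}. Monoidal categories are not assumed to be strict.

\subsection{Algebras over a monad}\label{ss:monad}

Let $(T,\mu,\eta)$ be a monad on $\Cs$. We write $\Ds=\Cs^T$ for the category of algebras, $F$ for the free algebra functor, and $U$ for the forgetful functor, which is usually left out of formulas. These functors act coordinatewise on $\Cs^m$ and $\Ds^m$, $m\geq 0$, and objects of $\Ds^m$ are also called algebras. The actions on algebras $A$ and $B$ are denoted by $a$ and $b$.

Given a map $f:X\to B$ into an algebra, $f^\sharp=b\circ Tf:FX\to B$ is the unique morphism of algebras with $f^\sharp\circ\eta=f$. Hence
\begin{equation}\label{eq:sharp}
h\circ f^\sharp=(h\circ f)^\sharp \qand f^\sharp\circ Tg=(f\circ g)^\sharp
\end{equation}
for any morphism of algebras $h$ and any map $g$.

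We use one standard fact: if $\Cs$ has reflexive coequalizers and $T$ preserves them, then $\Ds$ has them and $U$ preserves them \cite[Proposition 4.3.2]{Bor}. A tensor product is said to preserve reflexive coequalizers if it does so as a functor on $\Cs^2$. This is equivalent to preservation in each variable \cite[Lemma 0.17]{J}.

\subsection{Words}\label{ss:words}

Let $(\otimes_i,I_i)$, $1\leq i\leq n$, be monoidal structures on $\Cs$. There are two \emph{letters} of \emph{index} $i$: the letter $\otimes_i^2=\otimes_i$ takes two arguments, and $\otimes_i^0=I_i$ takes none. A \emph{term} is a variable or a letter applied to terms, and a \emph{word} is a finite list of terms. Thus every word is built from variables by forming lists and applying letters.

Words are formal expressions. A word with $l$ entries in $m$ variables determines a functor $\Cs^m\to\Cs^l$, denoted by the same symbol. The word $VW$ is obtained by substituting the entries of $W$ for the variables of $V$, and it determines the composite functor.

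A word is \emph{ordered} if the index of each of its letters is at most the index of every letter occurring in the arguments of that letter.

\subsection{$n$-monoidal categories}\label{ss:nmon}

The \emph{structure maps} of an $n$-monoidal category are the associativity and unit constraints of each $\otimes_i$, their inverses, and, for $i<j$ and $r,s\in\{0,2\}$, natural transformations
\[
\zeta_{ij}^{rs}:\otimes_i^r\otimes_j^s\to\otimes_j^s\otimes_i^r .
\]
Here the variables form an $r\times s$ array. In the source $\otimes_j^s$ is applied to each row, and in the target $\otimes_i^r$ is applied to each column. Explicitly, these are the interchange law
\[
(x_1\otimes_j x_2)\otimes_i(y_1\otimes_j y_2)\to(x_1\otimes_i y_1)\otimes_j(x_2\otimes_i y_2)
\]
and the unit maps $I_i\to I_i\otimes_j I_i$, $I_j\otimes_i I_j\to I_j$ and $I_i\to I_j$.

A \emph{canonical map} is a transformation between words obtained from structure maps and identities by composition, by forming lists, and by the operations $\theta\mapsto\theta G$ and $\theta\mapsto G\theta$, where $G$ is a word. Each axiom equates two canonical maps $V\to W$. We list the axioms with their sources $V$.

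\begin{enumerate}
\item For each $i$, the pentagon and triangle commute, and each constraint composes with its inverse to the identity on both sides. Only letters of index $i$ occur.

\item For $i<j$ and $s\in\{0,2\}$, the functor $\otimes_j^s$ is monoidal with respect to $\otimes_i$, by means of $\zeta_{ij}^{2s}$ and $\zeta_{ij}^{0s}$. The sources are
\[
(P_1\otimes_i P_2)\otimes_i P_3,\qquad I_i\otimes_i P_1,\qquad P_1\otimes_i I_i,
\]
where each of $P_1,P_2,P_3$ is $\otimes_j^s$ applied to variables.

\item For $i<j$ and $r\in\{0,2\}$, the functor $\otimes_i^r$ is comonoidal with respect to $\otimes_j$, by means of $\zeta_{ij}^{r2}$ and $\zeta_{ij}^{r0}$. Each source is $\otimes_i^r$ applied to terms of the form $(x\otimes_j y)\otimes_j z$, or $I_j\otimes_j x$, or $x\otimes_j I_j$.

\item For $i<j<k$ and $r,s,t\in\{0,2\}$, the two maps
\[
\otimes_i^r\otimes_j^s\otimes_k^t\to\otimes_k^t\otimes_j^s\otimes_i^r
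\]
that reverse the three layers by three adjacent interchanges are equal. The source is the word on the left, in $rst$ variables.
\end{enumerate}

Items (2) and (3) are the duoidal axioms, and (4) gives the eight further axioms of a $3$-monoidal category \cite[Definition 6.1, Sections 7.1 and 7.6]{AM}. All we need from the list is that \emph{the source of every axiom is an ordered word}.

\subsection{$(p,q)$-monoidal monads}\label{ss:pq}

Let $\Cs$ be $n$-monoidal and $n=p+q$. A letter is \emph{lax} if its index is at most $p$, and \emph{colax} otherwise. A word is lax (colax) if all its letters are; a list of variables is both.

A $(p,q)$-monoidal monad has a monoidal structure $\gamma_i$ for each $i\leq p$ and a comonoidal structure $\gamma_i$ for each $i>p$. These consist of natural transformations $\lambda_H:HT\to TH$ for the lax letters $H$, and $\rho_H:TH\to HT$ for the colax ones. Their compatibility with $\eta$ and $\mu$ reads
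\begin{align}
\lambda_H\circ H\eta&=\eta H, & \lambda_H\circ H\mu&=\mu H\circ T\lambda_H\circ\lambda_H T,\label{eq:lax}\\
\rho_H\circ\eta H&=H\eta, & \rho_H\circ\mu H&=H\mu\circ\rho_H T\circ T\rho_H.\label{eq:colax}
\end{align}
Extend $\lambda$ to lax words and $\rho$ to colax words: use identities for variables, work entrywise on lists, and set
\[
\lambda_{HG}=\lambda_H G\circ H\lambda_G \qand \rho_{HG}=H\rho_G\circ\rho_H G.
\]
By induction, $\lambda_L\circ L\eta=\eta L$ for every lax word $L$.

Each structure map has the form $\theta:LR\to R'L'$, with $L,L'$ lax and $R,R'$ colax. If all its letters are lax, we take $R$ and $R'$ to be identity words; if all are colax, we take $L$ and $L'$ to be identity words. This leaves $\zeta_{ij}^{rs}$ with $i\leq p<j$, for which $L=\otimes_i^r$ and $R'=\otimes_j^s$. The remaining conditions on the monad say that, for every structure map $\theta$, the following hexagon commutes.
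\begin{equation}\label{eq:hexagon}
\begin{gathered}
\xymatrix@C+12pt{
LTR \ar[r]^-{\lambda_L R} \ar[d]_{L\rho_R} & TLR \ar[r]^-{T\theta} & TR'L' \ar[d]^{\rho_{R'}L'}\\
LRT \ar[r]_-{\theta T} & R'L'T \ar[r]_-{R'\lambda_{L'}} & R'TL'
}
\end{gathered}
\end{equation}
For the constraints of $\otimes_i$, these are the axioms of the monoidal or comonoidal functor $(T,\gamma_i)$, and they imply the hexagons for the inverse constraints. For the four maps $\zeta_{ij}^{rs}$, they are the four diagrams that define a double monoidal monad if $j\leq p$, a bimonoidal monad if $i\leq p<j$, and a double comonoidal monad if $p<i$ \cite[Sections 6.1, 5.1 and 7]{AHL}.\footnote{The double comonoidal diagram for $\zeta_{ij}^{20}$ is misprinted in the arXiv version of \cite{AHL}. Lemma 7.1 there shows that \eqref{eq:hexagon} is the intended condition.}

\section{Linear maps}\label{s:linear}

From here on, $T$ is a $(p,q)$-monoidal monad on $\Cs$. We assume that $\Cs$ has reflexive coequalizers and that $T,\otimes_1,\dots,\otimes_p$ preserve them. This section involves only lax words. Its purpose is to show that universal linear maps compose.

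\subsection{Universal linear maps}

Let $L:\Cs^m\to\Cs^l$ be a lax word, $A\in\Ds^m$ and $B\in\Ds^l$. A map $f:LA\to B$ is \emph{$L$-linear} if $f^\sharp\circ\lambda_L=f\circ La$. The set $\Lin_L(A,B)$ of such maps is thus the equalizer of
\begin{equation}\label{eq:lin}
\Cs^l(LA,B)\rightrightarrows\Cs^l(LTA,B),\qquad f\mapsto f^\sharp\circ\lambda_L,\quad f\mapsto f\circ La.
\end{equation}
Both maps are natural with respect to morphisms of algebras, so $\Lin_L(A,B)$ is functorial in $A$ and $B$. When $L$ is a variable, linear maps are morphisms of algebras. When $L=\otimes_i$, they are the usual bilinear maps.

An $L$-linear map $u:LA\to C$ is \emph{universal} if $h\mapsto h\circ u$ is a bijection $\Ds^l(C,B)\to\Lin_L(A,B)$ for every $B$. Consider Linton's pair of morphisms of algebras
\begin{equation}\label{eq:pair}
\lambda_L^\sharp,\ TLa:\ FLTA\rightrightarrows FLA.
\end{equation}
It is reflexive, with common section $TL\eta_A$, and so it has a coequalizer.

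\begin{lemma}\label{l:linton}
A map $u:LA\to C$ is a universal $L$-linear map if and only if $u^\sharp$ is a coequalizer of \eqref{eq:pair} in $\Ds^l$.
\end{lemma}
\begin{proof}
By \eqref{eq:sharp}, $f^\sharp\circ\lambda_L^\sharp=(f^\sharp\circ\lambda_L)^\sharp$ and $f^\sharp\circ TLa=(f\circ La)^\sharp$. So $f\mapsto f^\sharp$ identifies linear maps with the morphisms of algebras that coequalize \eqref{eq:pair}. This identification commutes with postcomposition by morphisms of algebras.
\end{proof}

\subsection{Composition of universal linear maps}

Let $H$ be a lax letter. The next lemma allows us to compute $H$-linear maps on an algebra from a presentation of that algebra.

\begin{lemma}\label{l:lin}
Let $B\in\Ds$.
\begin{enumerate}
\item[(i)] The functor $\Lin_H(-,B)$ sends reflexive coequalizers to equalizers.
\item[(ii)] The map $\Lin_H(FX,B)\to\Cs(HX,B)$, $g\mapsto g\circ H\eta_X$, is a bijection, with inverse $f\mapsto f^\sharp\circ\lambda_H$.
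\end{enumerate}
\end{lemma}
\begin{proof}
(i) The functors $HU$ and $HTU$ preserve reflexive coequalizers; for $H=I_i$ this is trivial. Hence $\Cs(H-,B)$ and $\Cs(HT-,B)$ send reflexive coequalizers to equalizers. So does their equalizer \eqref{eq:lin}, since limits commute with limits.

(ii) Given $f$, let $g=f^\sharp\circ\lambda_H$. By \eqref{eq:sharp} and \eqref{eq:lax}, we have $g\circ H\eta=f$ and
\[
g^\sharp\circ\lambda_H=f^\sharp\circ\mu\circ T\lambda_H\circ\lambda_H=g\circ H\mu,
\]
so $g$ is linear. Conversely, for any linear $g$, naturality of $\lambda_H$ gives
\[
(g\circ H\eta)^\sharp\circ\lambda_H=g^\sharp\circ\lambda_H\circ HT\eta=g\circ H\mu\circ HT\eta=g.\qedhere
\]
\end{proof}

Let $G$ be a lax word with one entry for each argument of $H$.

\begin{proposition}\label{p:compose}
If $u:GA\to C$ is a universal $G$-linear map and $v:HC\to E$ is a universal $H$-linear map, then $v\circ Hu$ is a universal $HG$-linear map.
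\end{proposition}
\begin{proof}
By Lemma \ref{l:linton}, $FGTA\rightrightarrows FGA\xrightarrow{u^\sharp}C$ is a reflexive coequalizer. Apply $\Lin_H(-,B)$ to it. By Lemma \ref{l:lin}, the result is an equalizer
\[
\Lin_H(C,B)\to\Cs(HGA,B)\rightrightarrows\Cs(HGTA,B).
\]
The first map sends $g$ to $g\circ H(u^\sharp\circ\eta)=g\circ Hu$. The parallel maps send $f$ to
\begin{align*}
f^\sharp\circ\lambda_H\circ H(\lambda_G^\sharp\circ\eta)&=f^\sharp\circ\lambda_H\circ H\lambda_G=f^\sharp\circ\lambda_{HG},\\
f^\sharp\circ\lambda_H\circ H(TGa\circ\eta)&=f^\sharp\circ\lambda_H\circ H\eta\circ HGa=f\circ HGa.
\end{align*}
These are the maps \eqref{eq:lin} that define $\Lin_{HG}(A,B)$. We therefore have bijections
\[
\Ds(E,B)\xrightarrow{(-)\circ v}\Lin_H(C,B)\xrightarrow{(-)\circ Hu}\Lin_{HG}(A,B).\qedhere
\]
\end{proof}

\section{The category of algebras}\label{s:algebras}

We define the products on $\Ds$, lift the structure maps, and deduce the axioms.

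\subsection{Tensor products and comparison maps}\label{ss:comparison}

To each letter $H$ we attach an operation $\ov{H}$ on $\Ds$ and a natural \emph{comparison map} $u_H:HA\to\ov{H}A$ in $\Cs$.

If $H$ is lax, choose for $u_H$ a universal $H$-linear map. By universality, $\ov{H}$ is a functor in the unique way that makes $u_H$ natural. By Lemma \ref{l:linton}, $\ov{\otimes}_i$ is given by Linton's coequalizer, so it is the product $\otimes^{\gamma_i}$ of \cite{AHL}. Every map from $I_i$ to an algebra is linear, so for the unit we may take $\eta:I_i\to TI_i$.

If $H$ is colax, let $\ov{H}A$ be $HA$ with the action $Ha\circ\rho_H$. This is an algebra by \eqref{eq:colax}. Let $u_H$ be the identity. As in \cite{AHL}, we keep the names $\otimes_i$ and $I_i$ for these operations.

Every word $W$ now determines a functor $\ov{W}$ between powers of $\Ds$. Define natural maps $u_W:WA\to\ov{W}A$ by using identities for variables, working entrywise on lists, and setting
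\begin{equation}\label{eq:u}
u_{VW}=u_V\ov{W}\circ Vu_W
\end{equation}
when $V$ is a letter. By induction, \eqref{eq:u} holds for every word $V$.

Also by induction, if $R$ is a colax word, then $\ov{R}A$ is $RA$ with the action $Ra\circ\rho_R$, and $u_R$ is the identity.

\begin{lemma}\label{l:universal}
Let $L$ be a lax word and $R$ a colax word. The component of $u_{LR}$ at $A$ is a universal $L$-linear map on the algebra $\ov{R}A$.
\end{lemma}
\begin{proof}
By \eqref{eq:u}, $u_{LR}=u_L\ov{R}$, so it suffices to show that $u_L$ is universal. This is clear for a variable, it passes to lists entrywise, and it passes from $G$ to $HG$ by Proposition \ref{p:compose}.
\end{proof}

\begin{lemma}\label{l:cancel}
Let $V$ be an ordered word and let $h,h':\ov{V}A\to B$ be morphisms of algebras. If $h\circ u_V=h'\circ u_V$, then $h=h'$.
\end{lemma}
\begin{proof}
In an ordered word, no lax letter occurs in the arguments of a colax letter. Replacing the maximal colax subterms by new variables therefore gives $V=LR$, with $L$ lax and $R$ colax. Apply Lemma \ref{l:universal}.
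\end{proof}

\subsection{Lifting the structure maps}

Let $\theta:V\to W$ be a natural transformation between words. A \emph{lift} of $\theta$ is a natural transformation $\ov{\theta}:\ov{V}\to\ov{W}$ such that
\begin{equation}\label{eq:lift}
\ov{\theta}\circ u_V=u_W\circ\theta.
\end{equation}

\begin{proposition}\label{p:lift}
Every structure map $\theta:LR\to R'L'$ has a unique lift.
\end{proposition}
\begin{proof}
Fix an algebra $A$, and write $u:L'A\to B$ for the component of $u_{L'}$ at $A$. By \eqref{eq:u}, the right-hand side of \eqref{eq:lift} is the map $f=R'u\circ\theta$ from $LRA$ to the algebra $\ov{R'}B$. We have
\begin{align*}
f^\sharp\circ\lambda_L
&=R'b\circ\rho_{R'}\circ TR'u\circ T\theta\circ\lambda_L\\
&=R'(u^\sharp)\circ\rho_{R'}\circ T\theta\circ\lambda_L &&\text{($\rho_{R'}$ is natural)}\\
&=R'(u^\sharp\circ\lambda_{L'})\circ\theta\circ L\rho_R &&\text{(hexagon \eqref{eq:hexagon})}\\
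&=R'(u\circ L'a)\circ\theta\circ L\rho_R &&\text{($u$ is linear)}\\
&=f\circ L(Ra\circ\rho_R) &&\text{($\theta$ is natural).}
\end{align*}
Thus $f$ is $L$-linear on $\ov{R}A$. By Lemma \ref{l:universal}, there is a unique morphism of algebras $\ov{\theta}_A$ satisfying \eqref{eq:lift}. For a morphism of algebras $h:A\to A'$, both sides of the naturality square for $\ov{\theta}$ become $u_{R'L'}\circ\theta_{A'}\circ LRh$ when precomposed with $u_{LR}$. They are equal by universality.
\end{proof}

We take these lifts as the structure maps of $\Ds$. Given a canonical map $\alpha$ of $\Cs$, let $\ov{\alpha}$ be the map built by the same recipe in $\Ds$.

\begin{lemma}\label{l:canonical}
For every canonical map $\alpha$, the map $\ov{\alpha}$ is a lift of $\alpha$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:lift} holds for structure maps and identities, and it is stable under composition and under forming lists. Suppose it holds for $\theta:V\to W$. By \eqref{eq:u} and the naturality of $\theta$ and of $u_G$,
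\begin{align*}
\ov{\theta}\,\ov{G}\circ u_{VG}&=(u_W\circ\theta)\ov{G}\circ Vu_G=u_W\ov{G}\circ Wu_G\circ\theta G=u_{WG}\circ\theta G,\\
\ov{G}\,\ov{\theta}\circ u_{GV}&=u_G\ov{W}\circ G(\ov{\theta}\circ u_V)=u_G\ov{W}\circ Gu_W\circ G\theta=u_{GW}\circ G\theta.
\end{align*}
So it holds for $\theta G$ and $G\theta$ as well.
\end{proof}

\subsection{The $n$-monoidal structure}

We can now prove \cite[Theorem 8.1]{AHL}.

\begin{theorem}\label{t:main}
Let $T$ be a $(p,q)$-monoidal monad on an $n$-monoidal category $\Cs$, where $n=p+q$. Suppose that $\Cs$ has reflexive coequalizers and that $T,\otimes_1,\dots,\otimes_p$ preserve them. Then the lifted structure maps make
\[
(\Cs^T,\otimes^{\gamma_1},\dots,\otimes^{\gamma_p},\otimes_{p+1},\dots,\otimes_n)
\]
an $n$-monoidal category, with units $TI_1,\dots,TI_p,I_{p+1},\dots,I_n$.
\end{theorem}
\begin{proof}
Each axiom equates two canonical maps $\alpha,\beta:V\to W$ whose source is ordered (Section \ref{ss:nmon}). The axiom holds in $\Cs$, so by Lemma \ref{l:canonical},
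\[
\ov{\alpha}\circ u_V=u_W\circ\alpha=u_W\circ\beta=\ov{\beta}\circ u_V.
\]
Lemma \ref{l:cancel} gives $\ov{\alpha}=\ov{\beta}$, which is the same axiom in $\Cs^T$.
\end{proof}

The invertibility of the lifted constraints is included, since it is among the axioms in item (1) of Section \ref{ss:nmon}.

The equations \eqref{eq:lift} for the structure maps say that the comparison maps make $U$ an $(n,0)$-monoidal functor. By Proposition \ref{p:lift}, no other choice of structure maps has this property. The structure maps in \cite{AHL} satisfy \eqref{eq:lift}; indeed, the interchange laws in Sections 5.2 and 6.5 there are defined by instances of it. So the structure obtained here is the same.

\section{Complements}\label{s:complements}

Two further statements follow with little extra work.

\subsection{The free algebra functor}

For $p\leq 2$, the next result appears in \cite[Proposition 3.10 and Theorem 6.1]{AHL}.

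\begin{proposition}
The functor $F$ is a strong $(p,0)$-monoidal functor with respect to the first $p$ structures of $\Cs$ and $\Cs^T$.
\end{proposition}
\begin{proof}
Let $H$ be a lax letter. By Lemma \ref{l:lin}(ii), $\lambda_H:HTX\to THX$ is a universal $H$-linear map on $FX$. So there is a unique natural isomorphism $c_H:\ov{H}F\to FH$ with $c_H\circ u_H=\lambda_H$. Extend $c$ to lax words by $c_{HG}=c_HG\circ\ov{H}c_G$. Then $c_L\circ u_L=\lambda_L$, by induction. For a structure map $\theta:L\to L'$ between lax words, \eqref{eq:hexagon} and \eqref{eq:lift} give
\[
F\theta\circ c_L\circ u_L=T\theta\circ\lambda_L=\lambda_{L'}\circ\theta T=c_{L'}\circ\ov{\theta}F\circ u_L.
\]
Cancelling $u_L$ yields $F\theta\circ c_L=c_{L'}\circ\ov{\theta}F$. These are the required axioms.
\end{proof}

\subsection{A weaker hypothesis}

The assumptions on $\Cs$ were used only to obtain reflexive coequalizers in $\Ds$ and to prove Lemma \ref{l:lin}(i). Since $\Lin_H(-,B)\cong\Ds(\ov{H}-,B)$, the latter says exactly that $\ov{H}$ preserves reflexive coequalizers. The conclusion of Theorem \ref{t:main} therefore holds whenever $\Cs^T$ has reflexive coequalizers and the products $\otimes^{\gamma_1},\dots,\otimes^{\gamma_p}$ preserve them, whether or not $T$ does. Hypotheses of this kind were considered by Seal \cite{S} for a single monoidal structure.

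\end{document}
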